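# Eliminating Univalence from Programs: Voevodsky's Conjecture at All Finite Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A definition in homotopy type theory may pass through univalence and higher inductive types on its way to an ordinary function on numbers, and such a definition does not run. Voevodsky conjectured that a closed natural number defined in this way is provably equal to one defined without univalence. That conjecture is now a theorem. Applied to a function, however, it yields one proof for each numeral input and no proof about the function itself.

We prove the conjecture at every finite type. Each closed term of homotopy type theory whose type is built from $\mathbb N$ and $\to$ is provably equal to a closed term of intensional Martin-Löf type theory with no axioms. A program extracted from a univalent proof therefore provably meets its specification, even when the specification mentions higher types. We also show that closed functionals on Baire space are provably computable and continuous.

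The proof compares homotopy type theory with a set-level model built inside it. We associate a type of points to each context of the model, and then construct a logical relation along the resulting homotopy-coherent functor.

## 1 Introduction

This paper asks whether the programs computed from univalent definitions can be proved correct in the theory in which the definitions were made. Let $\mathsf{ML}$ be intensional Martin-Löf type theory with W-types and universes. Let $\mathsf{HoTT}$ be its extension by function extensionality, univalence and pushouts. The *finite types* are generated from $\mathbb N$ by $\to$. We prove the following *elimination theorem*:

> *For every closed term $t$ of $\mathsf{HoTT}$ of finite type, there are a closed term $t^\circ$ of $\mathsf{ML}$ of the same type and a closed proof of $t=t^\circ$ in $\mathsf{HoTT}$.*

The term $t^\circ$ comes from a syntactic translation and does not use even function extensionality. In particular, if $\mathsf{HoTT}$ proves $\prod_{x:\sigma}\sum_{y:\tau}R(x,y)$ for finite types $\sigma,\tau$, then it proves $\prod_x R(x,f\,x)$ for a program $f$ of $\mathsf{ML}$. The family $R$ is arbitrary. It may say, for example, that $y$ codes a presentation of the $x$th homotopy group of a sphere.

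The case of $\mathbb N$ is the homotopy canonicity conjecture of Voevodsky [2010]. Shulman [2015] proved it for a 1-truncated theory, Kapulkin and Sattler [2019] announced the general case, and Bocquet [2023] gave a constructive proof. A parallel line of work changes the theory so that its terms evaluate. Angiuli, Harper and Wilson [2016] proved canonicity for a simple cubical type theory with one instance of univalence. Huber [2019], Angiuli, Hou and Harper [2018], and Coquand, Huber and Sattler [2022] treated full univalence. All of these canonicity theorems determine the values of closed terms of ground type. It is also known that univalence adds no proof-theoretic strength [Rathjen 2017].

For $t:\mathbb N\to\mathbb N$, these results supply a program $t^\circ$ and, for each numeral $\bar n$, a proof of $t\,\bar n=t^\circ\,\bar n$. By Gödel's theorem, numeralwise equality does not imply provable equality, so nothing proved about $t$ is thereby proved about $t^\circ$. In arithmetic one closes this gap with a truth definition for a fragment of the theory. For $\mathsf{HoTT}$ such a definition meets an infinite tower of coherence conditions. Our proof uses no truth definition. We know of no earlier proof of the theorem even at type $\mathbb N\to\mathbb N$.

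The metatheory is ZFC with infinitely many inaccessible cardinals. We show that the proof of $t=t^\circ$ exists, so that search will find it. We leave open whether it can be produced with a useful bound on its size.

## 2 Overview

A model of a fragment of $\mathsf{HoTT}$ with finitely many universes is an algebraic structure. It therefore makes sense to speak inside $\mathsf{HoTT}$ of a model $\mathcal M$ whose sorts are sets. The cubical model is one example and the term model is another. A closed term $t$ has an interpretation $[\![t]\!]$ in $\mathcal M$, and we want $\mathsf{HoTT}$ to prove that $t$ and $[\![t]\!]$ agree.

The subterms of $t$ may have arbitrary higher types. To compare those with their interpretations, we need for each context $\Gamma$ of $\mathcal M$ a *type of points* $\mathrm{Pts}(\Gamma)$ that records its homotopies in every dimension. Classically this is the classifying space of a category. Section 4 constructs classifying types in $\mathsf{HoTT}$ by replacing cells with acyclic 1-types, for which only finitely many coherences arise. It then proves Quillen's Theorem B, which shows that $\mathrm{Pts}$ is left exact.

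The assignment $\Gamma\mapsto\Gamma\times\mathrm{Pts}[\![\Gamma]\!]$ is functorial only up to coherent homotopy, whereas a logical relation must respect substitution and judgmental equality exactly. Sections 5 and 6 resolve this by working in a presheaf $\infty$-topos with two kinds of objects. *Syntactic* types are sets of terms and satisfy the strict equations. *Definable* types come from $\mathsf{HoTT}$ up to equivalence. The meaning of a type is a family of definable types over a syntactic one, and every term is shown to have a meaning.

Section 7 writes the cubical model in $\mathsf{ML}$ and decodes $[\![t]\!]$ into a program. Section 8 assembles the theorems.

### Acknowledgements

Replacing cells by acyclic groups is the idea of Kan and Thurston [1976]. Our induction adapts that of Maunder [1981], with a doubling construction from Baumslag, Dyer and Heller [1980]. It can be carried out in type theory because of the results of Wärn [2024] and of Buchholtz, de Jong and Rijke [2024]. Our proof of Theorem B follows Quillen [1973].

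The clauses for functions, pairs and universes are those of ordinary gluing [Shulman 2015; Kaposi, Huber and Sattler 2019]. Strictifying by means of the universes of Shulman [2019] is also the method behind the internal language theorems of Nguyen and Uemura [2022] and Petrowitsch [2026], whose statements do not include the natural numbers or pushouts. The removal of function extensionality uses the translation of Friedman [1978], in the form given by Pédrot and Tabareau [2018].

## 3 Formal systems

### 3.1 Terms

The theory $\mathsf{ML}_k$ has types at levels $0,\dots,k$. Each level has $\Pi$, $\Sigma$ and $1$, with $\beta$ and $\eta$. Each level also has $0$, $+$, $\mathbb N$, W-types and intensional identity types, with dependent eliminators into every level and judgmental computation rules. For $i<k$, a type of level $i$ has a lift to level $i+1$, whose terms are in natural bijection with its own. There is also a type $U_i$ of level $i+1$, whose terms are in natural bijection with the types of level $i$. We suppress lifts.

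The theory $\mathsf{HoTT}_k$ adds:

1. function extensionality, in the form $(\prod_x\mathrm{isContr}\,B(x))\to\mathrm{isContr}\prod_xB(x)$;
2. univalence, in the form $\prod_{A:U_i}\mathrm{isContr}\sum_{B:U_i}(A\simeq B)$, where an equivalence is a map with contractible fibers;
3. pushouts at each level, with dependent eliminators that compute judgmentally on $\mathsf{inl}$ and $\mathsf{inr}$ and propositionally on $\mathsf{glue}$.

The theories $\mathsf{ML}$ and $\mathsf{HoTT}$ are the unions over $k$. Sequential colimits, truncations and set quotients are definable in $\mathsf{HoTT}$ [Rijke 2017].

### 3.2 Models

A model of $\mathsf{HoTT}_k$ is a category with families carrying this structure. Models are those of a finite essentially algebraic theory. There is thus an initial one, the *term model*, obtained constructively from derivations [Palmgren and Vickers 2007].

An *internal model* is a model defined inside $\mathsf{HoTT}$ whose sorts are h-sets. A *setoid model* is one defined inside $\mathsf{ML}$ whose sorts are types with equivalence relations $\doteq$. Its partial operations take proofs of their defining equations as arguments, respect $\doteq$, and are independent of those proofs up to $\doteq$. Since the operations are finitary and quotients are effective, the quotient in $\mathsf{HoTT}$ of a setoid model is an internal model.

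**Fact 1** ([Kapulkin 2017; Cisinski 2019, Ch. 7]; see also [Petrowitsch 2026, §2]). Fix a context $\Xi$ of $\mathsf{HoTT}$. Localizing the category of contexts over $\Xi$ at the equivalences gives a locally cartesian closed $\infty$-category $\mathcal C$. Its slices are presented by context extension. Its finite limits and dependent products are presented by $\Sigma$, identity types and $\Pi$, and its finite colimits by $0$ and pushouts. Each $U_i$ gives a univalent map. The homotopy classes of sections of a type are its terms modulo identification. The 1-truncated objects form the $(2,1)$-category of 1-types, functions, and homotopies modulo identification.

## 4 Classifying types

This section takes place in $\mathsf{HoTT}$. Sets are h-sets, and a category has a set of objects and sets of morphisms. The types we construct lie in the same universe as their inputs.

We use freely that sums, pushouts and sequential colimits commute with one another and with multiplication by a type. We also use *descent*: if the squares of a map of spans or sequences are pullbacks, then so are the squares formed with the colimits. For sequences, see Sojakova, van Doorn and Rijke [2020], who also show that 1-types are closed under sequential colimits.

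### 4.1 Realization

A map of 1-types is *faithful* if its fibers are sets, or equivalently if it is injective on loops at every point. A type is *acyclic* if its suspension is contractible, and a map is acyclic if its fibers are.

**Fact 2.**

1. The pushout of two faithful maps of 1-types is a 1-type, and both maps into it are faithful [Wärn 2024].
2. Acyclic maps are closed under composition and cobase change. There is an acyclic 1-type $H$, the classifying type of Higman's group, with a faithful map $S^1\to H$ [Buchholtz, de Jong and Rijke 2024].

We point $H$ by the base point of $S^1$.

**Lemma 3.** Let $X\to B\to A$ and $X\to C\to A$ form a commuting square of faithful maps of 1-types, with $A$ acyclic. Then $B\sqcup_XC$ and $A'=A\sqcup_X(X\times H)$ are 1-types, $A'$ is acyclic, and there is a faithful map $B\sqcup_XC\to A'$, natural in the square.

*Proof.* Both pushouts are 1-types by Fact 2. The map $A'\to A$ that collapses $H$ is a cobase change of the acyclic map $X\times H\to X$. Hence $A'$ is acyclic. The required map is the composite
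$$B\sqcup_XC\to A\sqcup_XC\to A\sqcup_XA\to A\sqcup_X(X\times S^1)\to A'.$$
The first, second and fourth maps are cobase changes of faithful maps along faithful maps, so they are faithful.

For the third, put $F(T)=(A\times T)\sqcup_{X\times T}X$ for a set $T$. Then $F(2)\simeq A\sqcup_XA$ is a retract of $F(\mathbb Z)$. Fibers commute with pushouts, so $F(\mathbb Z)$ is the fiber of the map $A\sqcup_X(X\times S^1)\to S^1$ that is constant on $A$. Take the third map to be $F(2)\to F(\mathbb Z)$ followed by the inclusion of this fiber. The former has a retraction, and the fibers of the latter are identity types of $S^1$. Both are therefore faithful. ∎

A pseudofunctor from a category to 1-types is specified by finitely many operations and equations, as is a pseudonatural map. We can therefore define sequences of them by recursion. A pointwise pushout of pseudofunctors is again one if its values are 1-types. Even if they are not, it sends commuting diagrams of any fixed finite shape, and ladders, to coherent diagrams of types. The type-valued functors below are all such pushouts, possibly multiplied by a fixed type.

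**Definition 4.** A functor from set-valued presheaves to types is *cellular* if it preserves set-indexed sums, pushouts along levelwise decidable injections, and sequential colimits.

For an object $d$ and a type $X$, the functor $K\mapsto K_d\times X$ is cellular. Cellular functors are closed under sums, pushouts, sequential colimits and multiplication by a type.

Let $\Delta_+$ be the category of nonempty finite ordinals and monotone injections. A *bisemisimplicial set* is a presheaf on $\Delta_+\times\Delta_+$. We write $y$ for the Yoneda embedding.

**Lemma 5.** There is a cellular functor $|{-}|$ on bisemisimplicial sets that sends representables to contractible types.

*Proof.* List the objects of $\Delta_+\times\Delta_+$ as $d_0,d_1,\dots$ in order of total dimension. Then $d_n$ has only the identity endomorphism, and there is no map $d_m\to d_n$ for $m>n$.

We define pseudofunctors $Y_n,Z_n$ into 1-types and a faithful pseudonatural map $i:Y_n\to Z_n$, with every $Z_nK$ pointed and acyclic. Start with $Y_0K=0$ and $Z_0K=1$. Given stage $n$, put $d=d_n$, $X=Y_n(yd)$ and $C=Z_n(yd)$. Regarding $a\in K_d$ as a map $yd\to K$, form the square
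$$\begin{array}{ccc}K_d\times X&\longrightarrow&K_d\times C\\ \downarrow&&\downarrow\\ Y_nK\times C&\longrightarrow&Z_nK\times C.\end{array}$$
The horizontal maps are induced by $i$. The vertical maps are $(a,x)\mapsto(Y_n(a)x,\,ix)$ and $(a,c)\mapsto(Z_n(a)c,\,c)$. They are faithful because $K_d$ is a set and their second components are injective on loops. The lower right corner is pointed and acyclic. Let $Y_{n+1}K\to Z_{n+1}K$ be the map that Lemma 3 assigns to this square.

Let $YK$ be the colimit of the maps $Y_nK\to Y_nK\times C\to Y_{n+1}K$ given by the base point of $C$. Each $Y_n$ is cellular by induction, so $Y$ is a cellular pseudofunctor into 1-types.

We claim that $A_d=Y(yd)$ is acyclic. If $d=d_n$, then $Y_{n+1}(yd)=(X\times C)\sqcup_XC$. Its map to $X\sqcup_XC\simeq C$ is a cobase change of the acyclic map $X\times C\to X$, so it is an acyclic type. Each later stage merely multiplies by an acyclic type, because $(yd)_{d_m}$ is empty for $m>n$. Suspension commutes with sequential colimits, which proves the claim.

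Finally, let $|K|$ be the pushout of
$$\textstyle\sum_eK_e\longleftarrow\sum_eK_e\times A_e\longrightarrow YK.$$
This is cellular. For $K=yd$ it attaches to $A_d$ one cone on $A_e$ for each element of the finite set of maps $e\to d$. Attaching the cone for the identity gives a contractible type. Each remaining cone then adds a suspension of some $A_e$, which is contractible. ∎

### 4.2 Quillen's Theorem B

For semisimplicial sets $K,L$, put $(K\boxtimes L)_{p,q}=K_p\times L_q$. Write $N\mathcal A$ for the semisimplicial nerve of a category, including simplices that contain identities. The nerve of the terminal category is the terminal semisimplicial set $\mathbf 1$. Define
$$\mathsf B\mathcal A=|N\mathcal A\boxtimes\mathbf 1|.$$

A semisimplicial set is the colimit of its skeleta, each obtained from the last by attaching a sum of simplices along their boundaries. By induction on dimension, a natural map of cellular functors is an equivalence if it is one on simplices. Similarly, every point of $|\mathbf 1\boxtimes L|$ merely lies in the image of a simplex.

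**Lemma 6.**

1. Let $F$ be a cellular functor on semisimplicial sets with every $F(\Delta^n)$ contractible. If $\mathcal A$ has a terminal or an initial object, then $F(N\mathcal A)$ is contractible.
2. The types $|\Delta^p\boxtimes\mathbf 1|$ and $|\mathbf 1\boxtimes\Delta^q|$ are contractible, and $|K\boxtimes L|\to|K\boxtimes\mathbf 1|\times|\mathbf 1\boxtimes L|$ is an equivalence.

*Proof.* We first show that $F(K\star\Delta^0)$ is contractible for every $K$. The cone $K\star\Delta^0$ is obtained from its apex by attaching, for $n=0,1,\dots$, copies of $\partial\Delta^n\star\Delta^0\to\Delta^{n+1}$. If the claim holds for all $K$ of dimension less than $n$, then $F$ inverts this inclusion, so the claim holds in dimension $n$. Passing to the colimit proves it in general. If $\mathcal A$ has a terminal object, then $N\mathcal A$ is a retract of its cone. The case of an initial object uses $\Delta^0\star K$.

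The first assertion of (2) follows by applying (1) to $|\Delta^p\boxtimes-|$ and $|{-}\boxtimes\Delta^q|$. In the second, both sides are cellular in each variable, and both are contractible when $K$ and $L$ are simplices. ∎

In particular, every point of $|\mathbf 1\boxtimes L|$ is merely equal to a vertex. Given a map $T\to\mathbf 1\boxtimes L$ and a simplex $l\in L_q$, let $T_l$ be the semisimplicial set formed by the elements of $T_{-,q}$ over $l$.

**Lemma 7.** Suppose that $|{-}\boxtimes\mathbf 1|$ inverts every face map $T_l\to T_{l'}$. Then the fiber of $|T|\to|\mathbf 1\boxtimes L|$ over a vertex $v$ is $|T_v\boxtimes\Delta^0|\simeq|T_v\boxtimes\mathbf 1|$, by the canonical map. The same holds with the two directions exchanged.

*Proof.* Call a map over a map of bases *cartesian* if the realized square is a pullback. This can be tested on the fibers over vertices. Let $T^q$ be the part of $T$ over the $q$-skeleton of $L$. We show by induction that each $T_v\boxtimes\Delta^0\to T^q$ is cartesian. For $q=0$ this follows from preservation of sums.

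For $q>0$, the presheaf $T^q$ is the pushout of
$$\textstyle T^{q-1}\longleftarrow\sum_{l\in L_q}T_l\boxtimes\partial\Delta^q\longrightarrow\sum_{l\in L_q}T_l\boxtimes\Delta^q,$$
over the corresponding pushout for $L$. The right leg is cartesian by Lemma 6. At a vertex $v$ of $l$, Lemma 6 and the inductive hypothesis identify the left leg's map of fibers with the realization of $T_l\to T_v$. This is an equivalence by assumption. By descent, $T^{q-1}\to T^q$ is cartesian, which completes the induction. Descent for the sequence of skeleta gives the result for $T$.

Only the statement of Lemma 5 has been used, and it is symmetric in the two directions. ∎

**Lemma 8.** Let $u:\mathcal G\to\mathcal A$ be a functor such that every $a\to a'$ induces an equivalence $\mathsf B(u/a)\to\mathsf B(u/a')$. Then the fiber of $\mathsf Bu$ over an object $a$ is $\mathsf B(u/a)$, naturally in commuting squares of such functors.

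*Proof.* Let $S(u)_{p,q}$ consist of a chain $g_0\to\dots\to g_p$ in $\mathcal G$ and a chain $ug_p\to a_0\to\dots\to a_q$ in $\mathcal A$. The fibers of $S(u)\to N\mathcal G\boxtimes\mathbf 1$ are the nerves of the categories $ug_p/\mathcal A$. These have initial objects, so the map realizes to an equivalence by Lemmas 6 and 7. Likewise both projections of $S(\mathrm{id}_{\mathcal A})$ realize to equivalences.

The map $S(u)\to S(\mathrm{id}_{\mathcal A})$ therefore identifies $\mathsf Bu$, naturally, with $|S(u)|\to|\mathbf 1\boxtimes N\mathcal A|$. The fiber of $S(u)$ over $a_0\to\dots\to a_q$ is $N(u/a_0)$, so Lemma 7 applies. ∎

### 4.3 The points of a context

Let $\mathcal M$ be an internal model of $\mathsf{HoTT}_k$. We identify a closed type with its one-entry context, and write $\diamond$ for the empty context.

**Definition 9.** Let $\mathcal I$ be the category whose objects are the closed types of $\mathcal M$ of level $k$ equipped with a proof of contractibility, and whose morphisms are all substitutions between them. For a context $\Gamma$, put
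$$\mathrm{Pts}(\Gamma)=\mathsf B(\mathcal I/\Gamma).$$

The unit type is terminal in $\mathcal I$, so $\mathrm{Pts}(\diamond)$ is contractible. A closed term $a:X$ thus determines a point $\mathrm{pt}(a):\mathrm{Pts}(X)$.

**Lemma 10.**

1. If $A$ is a contractible type over $\Gamma$, then $\mathrm{Pts}$ inverts $\Gamma.A\to\Gamma$.
2. $\mathrm{Pts}$ sends the square formed by $\Delta.A[\gamma]\to\Gamma.A$ and $\gamma:\Delta\to\Gamma$ to a pullback.
3. A closed identification of $a$ and $b$ in $\mathcal M$ yields $\mathrm{pt}(a)=\mathrm{pt}(b)$. Conversely, if $\mathrm{pt}(a)=\mathrm{pt}(b)$, then such an identification merely exists.
4. If the identity type of a closed type $X$ satisfies equality reflection in $\mathcal M$, then $\mathrm{pt}:\mathrm{Tm}(X)\to\mathrm{Pts}(X)$ is an equivalence.

*Proof.* Let $u:\mathcal I/\Gamma.A\to\mathcal I/\Gamma$ be the projection. For $x:I\to\Gamma$, the comma category $u/x$ is isomorphic to $\mathcal I/(I.A[x])$. If $A$ is contractible, then $I.A[x]$ is isomorphic to a contractible $\Sigma$-type, so $u/x$ has a terminal object. Lemma 8 gives (1).

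By (1), $\mathrm{Pts}$ inverts the first projection of the context $(x,x':X,\ x=x')$, and hence also its reflexivity section. The two projections to $X$ share that section, so they have homotopic images. Thus $\mathrm{Pts}$ preserves homotopies, and therefore equivalences, between closed types. This includes the first half of (3).

Every map $f:J\to I$ of $\mathcal I$ is an equivalence in $\mathcal M$, and so is $J.A[xf]\to I.A[x]$. Lemma 8 therefore applies to $u$ for any $A$, and the fiber of $\mathsf Bu$ over $x$ is $\mathrm{Pts}(I.A[x])$. The square in (2) induces isomorphisms of these comma categories. Every point is merely a vertex, so the square is a pullback.

For the second half of (3), send $x:I\to X$ to the class of $x(\text{center})$ in the set of closed terms modulo identification. This function is constant along morphisms of $\mathcal I/X$. Since $\mathsf B$ preserves sums, it extends to $\mathrm{Pts}(X)$, and the extension sends $\mathrm{pt}(a)$ to the class of $a$.

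Under the hypothesis of (4), each $x:I\to X$ equals the constant map at $x(\text{center})$. Hence $\mathcal I/X\cong\mathrm{Tm}(X)\times\mathcal I$, and (4) follows from preservation of sums. ∎

## 5 Meaning explanations

We return to the metatheory. Fix $k$, a context $\Xi$, and the $\infty$-category $\mathcal C$ of Fact 1. Let $\mathcal S$ be the ordinary category of contexts of the term model of $\mathsf{HoTT}_k$.

**Definition 11.** A functor of $\infty$-categories $\Phi:\mathcal S\to\mathcal C$ is *left exact* if:

1. it preserves the terminal object and sends substitution squares to pullbacks;
2. it inverts $\Gamma.A\to\Gamma$ whenever $\mathrm{isContr}(A)$ has a term; and
3. there is an $m$ such that every $\Phi\Gamma$ is $U_m$-small.

**Lemma 12.** An internal model $\mathcal M$ of $\mathsf{HoTT}_k$ in context $\Xi$ determines an interpretation $[\![-]\!]$ and a left exact functor $\Phi\Gamma=\Gamma\times\mathrm{Pts}[\![\Gamma]\!]$.

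*Proof.* Taking terms in context $\Xi$ modulo identification preserves finite limits of sets. It therefore turns $\mathcal M$ into an ordinary model, and initiality gives $[\![-]\!]$.

By construction, $\mathrm{Pts}$ is the pushout of a span of pseudofunctors into 1-types. Composing that span with $[\![-]\!]$ gives a functor from $\mathcal S$ to spans of 1-truncated objects of $\mathcal C$, by the last clause of Fact 1. Taking pushouts in $\mathcal C$ gives the functor $\mathrm{Pts}[\![-]\!]$. It is left exact by Lemma 10, and its values lie in any universe containing the sorts of $\mathcal M$. The canonical functor $\mathcal S\to\mathcal C$ is also left exact, and so is the product. ∎

Until the end of Section 6, $\Phi$ is any left exact functor. Let $\mathcal D$ be the comma $\infty$-category whose objects are the triples $d=(X,\Theta,X\to\Phi\Theta)$, written $(X,\Theta)$. It has projections $q:\mathcal D\to\mathcal C$ and $p:\mathcal D\to\mathcal S$.

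**Fact 13** ([Shulman 2019]). The presheaf $\infty$-topos on $\mathcal D$ is presented by the injective model structure on the simplicial presheaves over a simplicial category equivalent to $\mathcal D$. The underlying category $\mathcal E$ is a Grothendieck topos, and the cofibrations are the monomorphisms. For large enough inaccessibles $\kappa_0<\kappa_1<\cdots$, the $\kappa_i$-small fibrations are classified by fibrant univalent universes $V_i$. These are closed under $\Sigma$, $\Pi$ and identity types, and $V_i:V_{i+1}$.

We reason in the type theory of $\mathcal E$, writing $=$ for its identity type and $\equiv$ for strict equality. A map of presheaves of sets is a fibration, since $\pi_0$ sends trivial cofibrations to isomorphisms. The strict initial object is therefore a type. So is the strict sum of two types, because a lifting problem over $1+1$ splits in two.

A presheaf of sets on $\mathcal S$ pulls back along $p$ to an object of $\mathcal E$. Write $\lfloor\Gamma\rfloor$ for the pullback of the representable at $\Gamma$. The pullback of $\mathrm{Tm}_i\to\mathrm{Ty}_i$ is a small fibration, and we choose a classifying map for it once. Each type $A$ over $\Gamma$ then gives a family of *syntactic types* $\lfloor A\rfloor$ over $\lfloor\Gamma\rfloor$, with $\lfloor\Gamma.A\rfloor\cong\sum_\gamma\lfloor A\rfloor(\gamma)$. This commutes strictly with substitution. Terms act on syntactic types, and judgmentally equal terms act identically.

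There is a second source of types. For $Y\in\mathcal C/qd$, let $Q_dY$ be the presheaf over $d$ represented by $(Y,pd)$. Its sections over $d'\to d$ are the maps $qd'\to Y$ over $qd$. Hence $Q_d$ is fully faithful, preserves finite limits, and commutes with base change. We write $Q$ when $d$ is terminal.

**Lemma 14.**

1. $Q_d$ preserves dependent products.
2. For $d=(X,\Theta)$ and a type $A$ over $\Theta$, the presheaf $\lfloor A\rfloor$ over $d$ is represented by $d.A=(X\times_{\Phi\Theta}\Phi(\Theta.A),\ \Theta.A)$. The map $\eta:d.A\to Q_d(q(d.A))$ is stable under base change, and induces an equivalence on exponentials into each $Q_dY$.

*Proof.* Call $g:e\to d$ *good* if all its pullbacks exist in $\mathcal D$ and are preserved by $q$. For such $g$ and $Y\in\mathcal C/qe$, the sections of $\Pi_gQ_eY$ over $d'\to d$ are
$$\mathcal C_{/qe}(qd'\times_{qd}qe,\ Y)\simeq\mathcal C_{/qd}(qd',\ \Pi_{qg}Y).$$
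Thus $\Pi_gQ_eY\simeq Q_d(\Pi_{qg}Y)$. The maps $(Y,pd)\to d$ are good, which proves (1).

A lift of $d'\to d$ to $d.A$ is the same as a lift of $pd'\to\Theta$ to $\Theta.A$. This proves the representability claim, and shows that $d.A$ pulls back to $d'.A$. The functor $q$ preserves this pullback because $\Phi$ is left exact, so $d.A\to d$ is good. Both ends of $\eta$ are now good over $d$, and $q\eta$ is the identity. The displayed formula gives the last claim. ∎

**Definition 15.** For $i\le k+1$, a type $X:V_i$ is *$i$-definable* if it is equivalent to a fiber of the image under $Q$ of the universal family over $U_{m+i}$. Let $R_i$ be the type of $i$-definable types. *Definable* means $(k+1)$-definable.

For $i\le k$, a type $X:V_i$ is *$i$-tame* if there is a map $\eta:X\to LX$, with $LX:R_i$, such that $(LX\to Y)\to(X\to Y)$ is an equivalence for every definable $Y$.

By Lemma 14, $Q$ preserves univalent maps. Hence definability is a proposition, and $R_i\simeq QU_{m+i}$. Tameness is a proposition because $LX$ is determined by its universal property.

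**Definition 16.** A *meaning* for a context $\Gamma$ is an object $\Gamma^\bullet$ of $\mathcal E$ over $\lfloor\Gamma\rfloor$. Relative to it, a meaning for a type $A$ of level $i$, and a meaning for a term $a:A$, are terms in context $\Gamma^\bullet$ of the forms
$$A^\bullet:\lfloor A\rfloor\to R_i,\qquad a^\bullet:A^\bullet(a).$$
The meaning of $\Gamma.A$ is $\Gamma^\bullet$ extended by $\widehat A=\sum_{a:\lfloor A\rfloor}A^\bullet(a)$. A meaning for a substitution is a map of context meanings over it.

Pieces of syntax paired with meanings form a category with families, the *glued model*. It projects strictly onto the term model.

### 5.1 Basic lemmas

**Lemma 17.**

1. $R_i$ contains $1$ and is closed under $\Sigma$, $\Pi$ and identity types. For $i\le k$, it is contained in $R_{i+1}$ and is itself $(i+1)$-definable.
2. $R_i$ has an initial object, binary sums, pushouts, and initial algebras for indexed polynomial functors. Each has its universal property with respect to all definable types.
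3. Each $\lfloor A\rfloor$ is $0$-tame. If $A$ is provably contractible, then $L\lfloor A\rfloor$ is contractible.

*Proof.* By univalence each assertion is a proposition, so it can be checked over representables $d$. There the definable types are the $Q_dY$ with $Y$ suitably small, and $\Sigma$, $\Pi$ and identity types are computed in $\mathcal C/qd$. This gives (1).

The objects in (2) exist in every context of $\mathsf{HoTT}$. For indexed polynomial functors, one takes the trees of an ordinary W-type together with a recursively defined proof that their indices match [Sattler 2015]. Each universal property is expressed by $\Sigma$, $\Pi$ and identity types. A definable type against which it is tested has the form $Q_{d'}Y$ over each $d'\to d$. The property therefore transfers from $\mathcal C/qd'$.

Part (3) follows from Lemma 14(2) and conditions (2) and (3) of Definition 11. ∎

**Lemma 18.** Let $X$ be $i$-tame.

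1. For $j\le k$, each family $X\to R_j$ extends uniquely to $LX$.
2. For a definable family over $LX$, restriction of sections to $X$ is an equivalence.
3. A product over $X$ of $i$-definable types is $i$-definable.

Moreover, the $i$-tame types include the $i$-definable ones and are closed under $\Sigma$ and finite sums.

*Proof.* Part (1) holds because $R_j$ is definable. Part (2) follows by applying the universal property to the total type of the family and to $LX$, and taking fibers. Together they give (3).

Given tame types $Y(x)$, extend $x\mapsto L(Y(x))$ to a family $Y'$ over $LX$. By (2), $\sum_{LX}Y'$ has the universal property required for $\sum_XY$. For finite sums, use Lemma 17(2). ∎

## 6 Types

We now equip the glued model with the type formers of $\mathsf{HoTT}_k$, over those of the term model. Each is a fixed construction in $\mathcal E$, applied to the given meanings and to syntactic operations. All choices are made once, in the generic context. Everything therefore commutes with substitution, and we omit the context $\Gamma^\bullet$.

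Two lemmas will handle the inductive types. A *signature* consists of a type $I$ of indices, a type $S$ of constructors, types $B(s)$ of argument positions, and maps $o:S\to I$ and $r_s:B(s)\to I$. An *algebra* is a family $D$ over $I$ with operations
$$\mathsf{con}(s,x):D(o\,s)\qquad\text{for }x:\textstyle\prod_bD(r_s\,b).$$
An *induction problem* is a family $C$ over $\sum_ID$ with operations
$$\mathsf{step}(s,x):\big(\textstyle\prod_bC(x\,b)\big)\to C(\mathsf{con}(s,x)).$$
A *weak solution* is a section $e$ of $C$ with identifications $\beta:e(\mathsf{con}(s,x))=\mathsf{step}(s,x)(e\circ x)$. A section is a *strict solution* if this equation holds strictly.

**Lemma 19.** If $I$, $S$ and all $B(s)$ are $i$-tame, there is an algebra $D:I\to R_i$ over which every induction problem valued in $R_j$, for $j\le k$, has a weak solution.

*Proof.* If the signature is definable, take the initial algebra of Lemma 17. Initiality gives induction by mapping into the total algebra of the problem [Awodey, Gambino and Sojakova 2017], and that total algebra is definable. We reduce to this case in three steps. Whenever we extend something along $\eta$, we may assume by path induction that the original is the restriction of its extension.

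First replace $I$ by $LI$, composing $o$ and $r_s$ with $\eta$. If $D$ works for the new signature, then $D\circ\eta$ works for the old. Indeed, a family $C$ is a section over $I$ of the definable family $z\mapsto(D(z)\to R_j)$, so it extends to $LI$. The types of $\mathsf{con}$, $\mathsf{step}$ and $\beta$ are unchanged.

Next replace $B(s)$ by $L(B(s))$, extending $r_s$. By Lemma 18(2), this changes the products $\prod_bD(r_sb)$ and $\prod_bC(xb)$ only by the restriction equivalences, which commute with $e\circ-$.

Finally, $(B,o,r)$ is now a map from $S$ to the definable type $\sum_{B:R_i}I\times(B\to I)$, so it extends to $LS$. An operation $\mathsf{step}$ extends by Lemma 18(2), and a solution of the extended problem restricts to a solution of the original. ∎

**Lemma 20.** For any algebra $D$ with all data in $V_i$, there are an algebra $D'$ in $V_i$ and a strict homomorphism $D'\to D$ that is a fiberwise equivalence, with the following property. Every weak solution $(e,\beta)$ over $D'$ yields a strict solution $e'$. If all $B(s)$ are empty, then $(e,\beta)=(e',\mathsf{refl})$.

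*Proof.* We work in the extensional language of the topos $\mathcal E$. A *partial element* of $X$ is a truth value $\varphi$ with a map $\varphi\to X$. Define $F(z,w)$, for $z:I$ and $w:D(z)$, as the following indexed W-type. An element of $F(z,w)$ is a partial element of the type of triples $(s,x,f)$ such that
$$o\,s\equiv z,\qquad\mathsf{con}(s,x)\equiv w,\qquad f:\textstyle\prod_bF(r_s\,b,\ x\,b).$$
Put $D'(z)=\sum_wF(z,w)$. It is an algebra, with constructors given by the partial elements that are total.

In a type of partial elements, every partial element extends to a total one. Hence $D'\to D$ lifts against monomorphisms, so it is a trivial fibration. Its fibers are $\kappa_i$-small because $\kappa_i$ is inaccessible. Thus $D'$ has a code in $V_i$.

Given $(e,\beta)$, put $K(w)=\sum_{c:C(w)}(e\,w=c)$. This family has a step operation, given by $\mathsf{step}$ on first components, and by $\beta$ followed by congruence on second components. It is contractible, so it is a trivial fibration and has an operation extending partial elements.

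Define a section of $K$ by recursion on $F$. An element with truth value $\varphi$ is, under the assumption $\varphi$, a constructor applied to smaller elements. The step operation and the recursive values therefore give a partial element of $K$, which we extend. When $\varphi$ is true the extension changes nothing, so the section is a strict solution for $K$.

Its first component is $e'$. Its second is a homotopy from $e$ to $e'$. When there are no recursive arguments, this homotopy agrees with $\beta$ on constructors, which gives the last claim. ∎

### 6.1 Functions, products and universes

**Formation.** Put $1^\bullet(x)=1$, give a lift the meaning of the type lifted, and define
$$\begin{aligned}(\Pi_AB)^\bullet(f)&=\textstyle\prod_{a:\lfloor A\rfloor}\prod_{a^\bullet:A^\bullet(a)}B^\bullet_{a,a^\bullet}(f\,a),\\ (\Sigma_AB)^\bullet(a,b)&=\textstyle\sum_{a^\bullet:A^\bullet(a)}B^\bullet_{a,a^\bullet}(b),\\ U_i^\bullet(A)&=\lfloor A\rfloor\to R_i.\end{aligned}$$
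These are definable at the required levels by Lemmas 17 and 18.

**Introduction and elimination.** Use abstraction, application, pairing and projection in $\mathcal E$. They are well typed because the syntactic equations hold strictly. A meaning for a term of $U_i$ is exactly a meaning for the corresponding type.

**Computation and eta.** These are the corresponding strict laws of $\mathcal E$.

### 6.2 Inductive types

**Formation and introduction.** Apply Lemma 19, and then Lemma 20, to the following signatures. They are tame by Lemmas 17 and 18.

| Type | Indices | Constructors | Result index | Recursive arguments |
|---|---|---|---|---|
| $0$ | $\lfloor0\rfloor$ | none | | |
| $A+B$ | $\lfloor A+B\rfloor$ | $\widehat A+\widehat B$ | $\mathsf{inl}\,a$; $\mathsf{inr}\,b$ | none |
| $\mathbb N$ | $\lfloor\mathbb N\rfloor$ | $1+\lfloor\mathbb N\rfloor$ | $\mathsf{zero}$; $\mathsf{succ}\,n$ | none; one at index $n$ |
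| $W=\mathsf W_AB$ | $\lfloor W\rfloor$ | $(a,a^\bullet):\widehat A$ with $f:\lfloor B(a)\to W\rfloor$ | $\mathsf{sup}(a,f)$ | one at $f\,b$ for each $(b,b^\bullet):\widehat B$ |
| $\mathsf{Id}_A(a,-)$ | $b:\lfloor A\rfloor$, $h:\lfloor\mathsf{Id}(a,b)\rfloor$, $b^\bullet:A^\bullet(b)$ | $1$ | $(a,\mathsf{refl},a^\bullet)$ | none |

The conclusion of Lemma 19 is invariant under equivalence of algebras, so it still holds after Lemma 20.

**Elimination.** Let $C$ be a motive and $e$ the syntactic eliminator. Consider the family $(w,w^\bullet)\mapsto C^\bullet_{w,w^\bullet}(e\,w)$. By the syntactic computation rules, the meanings of the branches give a step operation for it. Let $e^\bullet$ be the strict solution.

**Computation.** The required equation is the one that makes $e^\bullet$ a strict solution.

### 6.3 Identifications

Write $\mathsf{Id}^\bullet(h;a^\bullet,b^\bullet)$ for the meaning of the identity type. A fiberwise map $\phi$ between two meanings of $A$ acts on these types by induction, and we write $\phi_*$ for this action.

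**Lemma 21.** Each $h:\lfloor\mathsf{Id}(a,b)\rfloor$ determines a path $\theta h:\eta a=\eta b$ in $L\lfloor A\rfloor$, independently of $A^\bullet$. The type $\mathsf{Id}^\bullet(h;a^\bullet,b^\bullet)$ is equivalent to the type of dependent paths from $a^\bullet$ to $b^\bullet$ over $\theta h$, in the extension of $A^\bullet$ to $L\lfloor A\rfloor$. This equivalence commutes with fiberwise maps.

*Proof.* Let $T$ be the syntactic type of pairs $(b,h)$. By Lemma 17(3), $LT$ is contractible. For any family $T\to R_j$ with $j\le k$, evaluation of sections at $(a,\mathsf{refl})$ is therefore an equivalence. Use this to define $\theta$ with $\theta\,\mathsf{refl}=\mathsf{refl}$. Define the comparison map, and prove that it commutes with $\phi_*$, by induction on $\mathsf{Id}^\bullet$.

Being an equivalence is a definable property of this map, so we may assume that $(b,h)$ is $(a,\mathsf{refl})$. Let $I$ be the index type in the last row of the table. By construction,
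$$\mathsf{Id}^\bullet(\mathsf{refl};a^\bullet,b^\bullet)\simeq\big(\eta(a,\mathsf{refl},a^\bullet)=_{LI}\eta(a,\mathsf{refl},b^\bullet)\big).$$
The proof of Lemma 18 exhibits $LI$ as a sum over the contractible type $LT$. Hence $\eta(a,\mathsf{refl},-):A^\bullet(a)\to LI$ is an equivalence. Both sides of the comparison thus have contractible total type in $b^\bullet$, so it is an equivalence. ∎

In particular, $h$ induces an equivalence $\mathrm{tr}_h:A^\bullet(a)\to A^\bullet(b)$, and $\mathsf{Id}^\bullet(h;a^\bullet,b^\bullet)\simeq(\mathrm{tr}_h\,a^\bullet=b^\bullet)$.

**Lemma 22.**

1. An element of $\lfloor\mathrm{isContr}\,A\rfloor$ has a meaning if and only if every $A^\bullet(a)$ is contractible. It suffices that one of them be contractible.
2. Let $f:A\to B$ have a meaning $f^\bullet$. An element of $\lfloor\mathrm{isEquiv}\,f\rfloor$ has a meaning if and only if every $f^\bullet_a:A^\bullet(a)\to B^\bullet(fa)$ is an equivalence.

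*Proof.* A meaning for $(a_0,h)$ amounts to an element $a_0^\bullet$ together with identifications $\mathrm{tr}_{h\,b}\,a_0^\bullet=b^\bullet$ for all $b,b^\bullet$. The maps $\mathrm{tr}_{h\,b}$ are equivalences, so (1) follows.

The meaning of the fiber of $f$ over $(b,b^\bullet)$, at an element $(a,h)$, is equivalent to the fiber of $\mathrm{tr}_h\circ f^\bullet_a$ over $b^\bullet$. Apply (1), taking $b=fa$ and $h=\mathsf{refl}$ for necessity. ∎

### 6.4 Extensionality and univalence

**Function extensionality.** A meaning for the hypothesis makes every $B^\bullet_{a,a^\bullet}(b)$ contractible. Then each $(\Pi_AB)^\bullet(f)$ is a product of contractible types, and Lemma 22 gives a meaning for the conclusion.

**Univalence.** By Lemma 22(1), it suffices to show that the meaning of $\sum_B(A\simeq B)$ is contractible at the identity equivalence of $A$. Lemma 21 shows that the meaning of a proof of contractibility is contractible whenever it is inhabited, so the meaning of $\mathrm{isEquiv}$ is a proposition. By Lemma 22(2), the type in question is therefore equivalent to
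$$\textstyle\prod_{a:\lfloor A\rfloor}\sum_{X:R_i}(A^\bullet(a)\simeq X).$$
This is contractible because $V_i$ is univalent and definability is a proposition.

### 6.5 Pushouts

Let $P$ be the syntactic pushout of a span $B\xleftarrow{f}A\xrightarrow{g}C$ of the glued model. We have a span of tame types $\widehat B\xleftarrow{\hat f}\widehat A\xrightarrow{\hat g}\widehat C$. The maps $\eta\circ\mathsf{inl}$, $\eta\circ\mathsf{inr}$ and $\theta\circ\mathsf{glue}$ form a cocone under it with vertex $L\lfloor P\rfloor$.

For a family $E:\lfloor P\rfloor\to R_j$, let $\mathrm{Con}(E)$ be the type of meanings for the three constructors. Its elements consist of
$$l:\textstyle\prod_{(b,b^\bullet)}E(\mathsf{inl}\,b),\qquad r:\prod_{(c,c^\bullet)}E(\mathsf{inr}\,c),$$
and, for each $\hat a=(a,a^\bullet)$, an element of $\mathsf{Id}^\bullet_E(\mathsf{glue}\,a;\ l(\hat f\hat a),\ r(\hat g\hat a))$. By Lemma 21, this is the type of lifts of the cocone to the total type of the extension of $E$, naturally in $E$.

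**Formation and introduction.** Let $T$ be the definable pushout of $L\widehat B\leftarrow L\widehat A\to L\widehat C$. Maps from $T$ to a definable type correspond to cocones under $\widehat B\leftarrow\widehat A\to\widehat C$. In particular we obtain a map $T\to L\lfloor P\rfloor$. Let $D(x)$ be its fiber over $\eta x$. The universal cocone gives an element $\delta:\mathrm{Con}(D)$. Taking fibers in the universal property shows that
$$\big(\textstyle\prod_xD(x)\to E(x)\big)\longrightarrow\mathrm{Con}(E),\qquad\phi\mapsto\phi_*\delta\tag{$*$}$$
is an equivalence. Apply Lemma 20 to $D$ and its two point constructors, and let $P^\bullet$ be the result. The path constructor and property $(*)$ transfer along the equivalence.

**Universal property.** Let $X$ be a type of the glued model and $h:\lfloor P\to X\rfloor$. Put $E(x)=X^\bullet(h\,x)$. The meaning of $P\to X$ at $h$ is the domain of $(*)$. The meaning of the type of cocones, at the cocone induced by $h$, is $\mathrm{Con}(E)$ with $\mathsf{Id}^\bullet_E(\mathsf{glue}\,a;u,v)$ replaced by $\mathsf{Id}^\bullet_X(\mathsf{ap}_h(\mathsf{glue}\,a);u,v)$.

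The meaning of $\mathsf{ap}$ for the map $(h,\mathrm{id}):(P,E)\to(X,X^\bullet)$ compares these two types. It is an equivalence, since both have contractible total type in $v$. By induction on $\mathsf{Id}^\bullet$, its composite with $\phi_*$ is the meaning of $\mathsf{ap}$ for $(h,\phi)$. By $(*)$, restriction to cocones is thus a fiberwise equivalence on meanings. It is an equivalence in the term model, so by Lemma 22(2) it is one in the glued model.

**Elimination and computation.** The glued model has $\Sigma$, $\Pi$, identity types and function extensionality. In that setting the universal property implies its dependent form [Sojakova 2015]. That is, for any motive and branches, the type of tuples $(e,\beta_l,\beta_r,\beta_{\mathsf{glue}})$, consisting of a section and propositional computation rules, is contractible.

The syntactic eliminator gives such a tuple with $\beta_l$ and $\beta_r$ reflexivity. Its last component is the image of the syntactic rule for $\mathsf{glue}$ under an equivalence built from unit laws. By Lemma 22(1), this tuple has a meaning $(e^\bullet,\beta_l^\bullet,\beta_r^\bullet,\beta_{\mathsf{glue}}^\bullet)$.

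By Lemma 21, the first three components form a weak solution for the point constructors. Lemma 20 identifies it with a strict solution whose two identifications are reflexivity. Take that strict solution as the meaning of the eliminator, and transport $\beta^\bullet_{\mathsf{glue}}$ along the identification. The unit laws give an equivalence in the glued model as well. Lemma 22(2) therefore yields a meaning for the syntactic rule for $\mathsf{glue}$.

### 6.6 Finite types

By Fact 1 we may represent each $\Phi\sigma$ by a type of $\mathsf{HoTT}$ in context $\Xi$. Zero, successor and application are represented by terms $z:\Phi\mathbb N$, $s:\Phi\mathbb N\to\Phi\mathbb N$ and $\mathsf{app}:\Phi(\sigma\to\tau)\times\Phi\sigma\to\Phi\tau$. Define families in $\mathsf{HoTT}$ by
$$P_{\mathbb N}(w)=\textstyle\sum_{n:\mathbb N}(s^nz=w),\qquad P_{\sigma\to\tau}(w)=\prod_{v:\Phi\sigma}P_\sigma(v)\to P_\tau(\mathsf{app}(w,v)).$$

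**Theorem 23 (Gluing).** If $\Phi$ is left exact and $t:\sigma$ is a closed term of $\mathsf{HoTT}_k$ of finite type, then $\mathsf{HoTT}$ proves $P_\sigma(\Phi t)$ in context $\Xi$.

*Proof.* The glued model is now a model of $\mathsf{HoTT}_k$, and its projection is a strict morphism. By initiality the projection has a section. This gives a global element $t^\bullet:\sigma^\bullet(t)$.

By Lemma 14, $\eta:\lfloor\sigma\rfloor\to Q\Phi\sigma$ is the map of representables $(\Phi\sigma,\sigma)\to(\Phi\sigma,\diamond)$. These maps are natural in the context, so they commute with zero, successor, application and $t$.

We claim that $\sigma^\bullet(x)\simeq QP_\sigma(\eta x)$. For $\mathbb N$, the construction in Lemma 19 gives the image under $Q$ of the family inductively generated by $z$ and $s$, which is $P_{\mathbb N}$. For function types, the claim follows from Lemmas 18(2) and 14(1). Thus $Q(P_\sigma(\Phi t))$ has a global element. Since $Q$ is fully faithful, Fact 1 gives the required term. ∎

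## 7 Programs

**Fact 24.**

1. Constructive set theory with a hierarchy of universes proves that cubical sets form a model of $\mathsf{HoTT}_k$ in which $\mathbb N$ is the constant presheaf $\omega$ [Cohen et al. 2018; Coquand, Huber and Mörtberg 2018; Coquand, Huber and Sattler 2022]. See Coquand, Höfer and Sattler [2026, §2] for an account in this metatheory.
2. That set theory is interpreted in $\mathsf{ML}$, with sets as well-founded trees, equality as bisimulation, and $\exists$ as $\Sigma$ [Aczel 1999].

For a setoid model $M$, write $M_\sigma$ for the setoid of closed terms of type $\sigma$, and $\bar n:M_{\mathbb N}$ for the numerals.

**Lemma 25.** For each closed type $E:U_0$ of $\mathsf{ML}$, there is a setoid model $M$ of $\mathsf{HoTT}_k$ for which $\mathsf{ML}$ proves the following, for any given finite types $\sigma,\tau$.

1. The identity type of $\sigma$ satisfies equality reflection.
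2. Each $h:M_\sigma\to M_\tau$ respecting $\doteq$ has an element $\mathsf{lam}(h):M_{\sigma\to\tau}$ with $\mathsf{app}(\mathsf{lam}(h),v)\doteq h\,v$. Elements of $M_{\sigma\to\tau}$ that agree on all arguments are related by $\doteq$.
3. There is a function $\mathsf{val}:M_{\mathbb N}\to\mathbb N$ with $v\doteq\overline{\mathsf{val}\,v}$. Moreover $\bar n\doteq\bar n'$ implies $(n=n')+E$.
4. $E$ implies $v\doteq v'$ for all $v,v':M_{\mathbb N}$.

*Proof.* First let $E=0$. In the cubical model, each finite type is isomorphic to the constant presheaf on the corresponding set of functionals. Paths in a constant presheaf are constant, which gives (1). Now apply the interpretation by trees. A set-theoretic function gives an operation respecting $\doteq$, because $\exists$ is $\Sigma$. Conversely, such an operation has a graph, indexed by the branches of its domain. This gives (2). The branches of $\omega$ are indexed by $\mathbb N$, which gives (3). Part (4) is trivial.

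For general $E$, translate $\mathsf{ML}$ into itself, sending each type to a type $X$ equipped with a *default* $E\to X$. The formers $\Pi$, $\Sigma$, $1$ and lifts are unchanged, with pointwise defaults. The others translate as follows:
$$\begin{gathered}U_i\mapsto\textstyle\sum_{X:U_i}(E\to X),\qquad 0\mapsto E,\qquad\mathbb N\mapsto\mathbb N\times(1+E),\\ A+B\mapsto(A+B)+E,\qquad(a=b)\mapsto(a=b)+E.\end{gathered}$$
A W-type receives one new nullary constructor for each element of $E$. Zero is $(0,\mathsf{inl}\,{*})$, and successor acts on the first component. Each eliminator returns the default of its motive in the new cases and is otherwise unchanged. The judgmental equations are preserved.

Apply this translation to the construction for $E=0$. The axioms of a setoid model, and statements (1) and (2), use only $\Pi$ and $\Sigma$ over the sorts and relations. They therefore retain their form. The relation $\doteq$ acquires defaults, which is (4).

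For (3), let $\mathsf{val}$ be the first component of the translated function. If its second component lies in $E$, the required equation follows from (4). Otherwise it follows from the translated equation, since the translated numeral at $(n,\mathsf{inl}\,{*})$ is $\bar n$ by induction. Translated injectivity gives $(n=n')+E$. ∎

Fix a finite type $\sigma$. Let $\mathrm{FE}$ be the conjunction, over the function types $\rho\to\tau$ occurring in $\sigma$, of
$$\textstyle\prod_{f,g:\rho\to\tau}\big(\prod_x f\,x=g\,x\big)\to f=g.$$
Let $M$ be the model of Lemma 25 for $E=\neg\mathrm{FE}$.

**Lemma 26.** For the types $\rho$ occurring in $\sigma$, there are closed terms $\mathsf{in}_\rho:\rho\to M_\rho$ and $\mathsf{out}_\rho:M_\rho\to\rho$ of $\mathsf{ML}$ with
$$\begin{aligned}\mathsf{in}_{\mathbb N}\,n&=\bar n,&\mathsf{in}_{\rho\to\tau}\,f&=\mathsf{lam}\big(v\mapsto\mathsf{in}_\tau(f(\mathsf{out}_\rho\,v))\big),\\ \mathsf{out}_{\mathbb N}\,v&=\mathsf{val}\,v,&\mathsf{out}_{\rho\to\tau}\,v&=\lambda x.\,\mathsf{out}_\tau(\mathsf{app}(v,\mathsf{in}_\rho\,x)).\end{aligned}$$

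*Proof.* We define the terms by induction on the type, proving at the same time that
$$\mathrm{FE}\to(v\doteq v')\to\mathsf{out}\,v=\mathsf{out}\,v'.\tag{$\dagger$}$$
At $\mathbb N$, this follows from Lemma 25(3), because $\mathrm{FE}$ refutes $E$. At function types it follows from the inductive hypothesis and $\mathrm{FE}$.

It remains to justify the use of $\mathsf{lam}$ without assuming $\mathrm{FE}$. Let $h$ be its argument, and suppose $v\doteq v'$. By Lemma 25(2), it suffices to prove $w\doteq w'$, where $w,w':M_{\mathbb N}$ result from applying $h\,v$ and $h\,v'$ to the same arguments.

Decide whether $\mathsf{val}\,w=\mathsf{val}\,w'$. If so, then $w\doteq w'$ by Lemma 25(3). If not, then $\mathrm{FE}$ is contradictory, since by $(\dagger)$ it would give $h\,v=h\,v'$ and hence $w=w'$. We thus have an element of $E$, and Lemma 25(4) applies. ∎

Given a derivation of $t:\sigma$ in $\mathsf{HoTT}_k$, replace each rule by the corresponding component of $M$. The result is a closed term $t^M:M_\sigma$ of $\mathsf{ML}$. Define
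$$t^\circ=\mathsf{out}_\sigma(t^M).$$

## 8 Summary

We now combine the preceding sections. For an internal model $\mathcal M$, define relations between $\sigma$ and $\mathrm{Pts}[\![\sigma]\!]$ in $\mathsf{HoTT}$ by
$$(n\sim_{\mathbb N}w)=(\mathrm{pt}(\bar n)=w),\qquad(f\sim_{\sigma\to\tau}w)=\textstyle\prod_{x,v}(x\sim_\sigma v)\to\big(f\,x\sim_\tau\mathsf{app}(w,v)\big).$$
By functoriality, $\mathrm{pt}$ commutes with zero, successor and application.

**Theorem 27 (Agreement).** Let $\mathcal M$ be an internal model of $\mathsf{HoTT}_k$ in a context $\Xi$, and let $t:\sigma$ be a closed term of $\mathsf{HoTT}_k$ of finite type. Then $\mathsf{HoTT}$ proves $t\sim_\sigma\mathrm{pt}[\![t]\!]$ in context $\Xi$.

*Proof.* Apply Theorem 23 to the functor of Lemma 12. In this case
$$P_{\mathbb N}(x,w)\simeq\textstyle\sum_n(n=x)\times(\mathrm{pt}(\bar n)=w)\simeq(x\sim_{\mathbb N}w),$$
and the clauses for function types coincide. ∎

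**Theorem 28 (Elimination).** For every closed term $t:\sigma$ of $\mathsf{HoTT}$ of finite type, $\mathsf{HoTT}$ proves $t=t^\circ$, where $t^\circ:\sigma$ is the closed term of $\mathsf{ML}$ defined in Section 7.

*Proof.* Choose $k$ so that $t$ is a term of $\mathsf{HoTT}_k$, and let $\mathcal M$ be the quotient of the setoid model $M$ used to define $t^\circ$. We argue in $\mathsf{HoTT}$, where $E$ is empty. By Lemmas 25(1) and 10(4), each $\mathrm{Pts}[\![\rho]\!]$ is the quotient of $M_\rho$. The relations $\sim_\rho$ are therefore propositions. We prove two claims by induction on the types $\rho$ occurring in $\sigma$:

(a) if $x\sim_\rho[v]$, then $x=\mathsf{out}\,v$;

(b) $x\sim_\rho[\mathsf{in}\,x]$ for all $x$.

At $\mathbb N$, claim (a) follows from Lemma 25(3), and (b) is immediate.

At a function type, suppose $f\sim[v]$. For each $x$, claim (b) gives $f\,x\sim[\mathsf{app}(v,\mathsf{in}\,x)]$. Then (a) gives $f\,x=(\mathsf{out}\,v)\,x$, and function extensionality gives $f=\mathsf{out}\,v$.

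For (b), suppose $x\sim[v]$. Then $x=\mathsf{out}\,v$ by (a), so $\mathsf{app}(\mathsf{in}\,f,v)\doteq\mathsf{in}(f\,x)$. The latter is related to $f\,x$ by the inductive hypothesis.

Theorem 27 gives $t\sim_\sigma[t^M]$, and (a) gives $t=t^\circ$. ∎

Taking $\sigma=\mathbb N$ and evaluating $t^\circ$ recovers homotopy canonicity. Applying Theorem 27 to term models gives two further results.

**Theorem 29 (Computability).** For every closed $t:(\mathbb N\to\mathbb N)\to\mathbb N$ of $\mathsf{HoTT}$ there is an oracle machine such that $\mathsf{HoTT}$ proves: for all $\alpha:\mathbb N\to\mathbb N$, the machine with oracle $\alpha$ halts with output $t\,\alpha$. In particular, $t$ is provably continuous.

*Proof.* Work in context $\alpha$. Extend the essentially algebraic theory of $\mathsf{HoTT}_k$ by a constant $c:\mathbb N\to\mathbb N$ and, for each $n$, a constant of type $c\,\bar n=\overline{\alpha\,n}$. Let $\mathcal M$ be its term model. By Lemma 10(3), $\alpha\sim\mathrm{pt}(c)$. Theorem 27 then gives $\mathrm{pt}(\overline{t\,\alpha})=\mathrm{pt}([\![t]\!]\,c)$. By Lemma 10(3) again, there merely exists a derivation identifying $[\![t]\!]\,c$ with the numeral for $t\,\alpha$.

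The machine searches for a derivation identifying $[\![t]\!]\,c$ with some numeral, using the oracle to check the types of the new constants. It outputs that numeral. We have just shown that it halts.

The quotient of the model of Lemma 25, with $E=0$, is a model of the extended theory. Interpret $c$ as $\mathsf{lam}(v\mapsto\overline{\alpha(\mathsf{val}\,v)})$ and the other constants as reflexivity. Distinct numerals are not identified in this model, so the output is $t\,\alpha$. A halting computation makes only finitely many queries, which gives continuity. ∎

**Theorem 30 (Transfer).** Let $t:\mathbb N\to\mathbb N$ be a closed term of $\mathsf{HoTT}_k$, and let $T$ be a recursively axiomatized extension of ZF. Suppose $T$ proves that $\mathsf{HoTT}_k$ has a model in which $\prod_n(t\,n=0)$ has a closed term and the empty type has none. Then $\mathsf{HoTT}$ proves
$$\mathrm{Con}(T)\to\textstyle\prod_n(t\,n=0).$$

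*Proof.* Let $\psi$ be the $\Pi^0_1$ sentence saying that no derivation of $\mathsf{HoTT}_k$ identifies any $t\,\bar n$ with a nonzero numeral. By soundness for the given model, $T$ proves $\psi$. By formalized $\Sigma^0_1$-completeness, $\mathsf{HoTT}$ proves $\mathrm{Con}(T)\to\psi$.

Apply Theorem 27 and Lemma 10(3) to the internal term model. Then $\mathsf{HoTT}$ proves that for every $n$ there merely exists a derivation identifying $t\,\bar n$ with the numeral for $t\,n$. Hence $\psi$ implies $t\,n=0$. ∎

Thus a decidable property defined by synthetic homotopy theory can be established for all $n$ by classical reasoning in a model. The only additional assumption needed in $\mathsf{HoTT}$ is the consistency of that reasoning.

**Remark 31.** Theorem 28 applies to open terms whose variables have finite type, by abstraction. It also applies to any type that is provably a retract of a finite type by maps of $\mathsf{ML}$, such as the booleans, the integers, or lists of numbers. Some restriction on the type is necessary. For example, the type expressing univalence is a type of $\mathsf{ML}$ that has a closed term in $\mathsf{HoTT}$ and none in $\mathsf{ML}$.
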